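\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[A Short Proof of the Symplectic Conservation Law]{A Short Proof of the Symplectic Conservation Law \\ for Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem*{Thm*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ju}{\mathfrak{u}}
\newcommand{\jv}{\mathfrak{v}}
\newcommand{\jw}{\mathfrak{w}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Finster and Kleiner that the symplectic surface
layer integral of a causal variational principle vanishes for every compact region.
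The integral is identified with $\partial_s \partial_t S - \partial_t \partial_s S$, where
$S(s,t)$ is the action of the region under two composed deformations. Neither the linearized
field equations nor a manifold of solutions is needed, and the Lagrangian only has to be~$C^2$.
An example shows that~$C^{1,1}$ is not enough, and that the lower semi-continuous variant
of the theorem depends on commutation rules for semi-derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Causal variational principles describe a physical system by a measure, and they arose from
the theory of causal fermion systems (see the textbook~\cite{intro}). Finster and
Kleiner~\cite{jet} discovered that their solutions carry a conserved presymplectic form.
The purpose of this note is to obtain the underlying conservation law directly from the
equality of mixed partial derivatives of one function of two real variables.

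We begin with an informal account. Given a symmetric Lagrangian~$\L$ on a manifold~$\F$,
one looks for measures~$\rho$ which are critical for the action
\[ \Sact(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\: \L(x,y) \]
at fixed volume. Space-time is the set~$M = \supp \rho$. The measure is deformed by
changing its weight and moving its points. To first order, such a deformation is a {\em jet}
$\ju = (a,u)$, made up of a function and a vector field, which acts on functions
by~$\nabla_\ju = a + D_u$. Two jets and a region~$\Omega$ determine the
{\em surface layer integral}
\begin{equation} \label{osi}
\sigma_\Omega(\ju,\jv) = \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\:
\big( \nabla_{1,\ju} \nabla_{2,\jv} - \nabla_{1,\jv} \nabla_{2,\ju} \big) \L(x,y) \:,
\end{equation}
where the indices refer to the two arguments of~$\L$. Integrals of this type, introduced
in~\cite{noether}, play the part of fluxes through~$\partial \Omega$.
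The main theorem of~\cite{jet} is the following (for the precise statement see
Theorem~\ref{main}).

\begin{Thm*}
If~$\ju$ and~$\jv$ are tangent to curves of critical measures through~$\rho$,
then $\sigma_\Omega(\ju,\jv)=0$ for every compact~$\Omega \subset \F$.
\end{Thm*}

\noindent
If the jets decay suitably at spatial infinity, one may let~$\Omega$ exhaust the region
between two Cauchy surfaces. The theorem then says that the form is the same at both
surfaces (see~\cite[Section~1]{jet}).

The original proof has four steps. One derives the linearized field equations,
shows by a commutator computation that one of their terms is symmetric in the two jets,
anti-symmetrizes, and finally cancels an integral over~$\Omega \times \Omega$.
Later treatments avoid the commutator by working in fixed charts. The shortest one known to
us goes through a Green's formula~\cite[Lemma~3.13]{linhyp}, and it still takes the linearized
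field equations as its input. In~\cite{osi} and~\cite[Chapter~9]{intro}, the theorem is
extracted from a hierarchy of identities for two-parameter families of solutions.

Here we compose the two given deformations, with parameters~$s$ and~$t$, and let~$S(s,t)$ be
the action of the part of the measure which comes from~$\Omega$. The Euler-Lagrange (EL)
equations turn the first derivatives of~$S$ on the coordinate axes into surface layer integrals.
One more differentiation gives
\[ \sigma_\Omega(\ju,\jv) = \big( \partial_s \partial_t S - \partial_t \partial_s S \big)(0,0) = 0 \:. \]
The earlier proofs are not long, and they too rest on the symmetry of~$\L$ and on Schwarz's
theorem. The gain is that their intermediate objects disappear. We use no linearized field
operator, no commutator of jets, no transport of test jets and no two-parameter family of solutions.

The principle that conservation of a symplectic form is the identity~$d^2=0$, applied to the
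action of a bounded region, is not ours. We take it from Marsden, Patrick and
Shkoller~\cite[Theorem~4.1]{mps}, who treat local field theories and their discretizations
(see also~\cite{novikov} for systems on graphs and~\cite{gmt} for a model which is
nonlocal in time). For causal variational principles, the form is written as an exterior
derivative in~\cite[Lemma~3.4]{jet} in order to show that it is closed, and second variations
of the action are related to a surface layer integral in~\cite{positive}. Our notation for
partial derivatives follows~\cite{osi}. What we add is the application of the principle to the
action of~$\Omega$, together with the observation that the composed deformation
has to be critical only on the axes.

Section~\ref{secprelim} states the hypotheses, and Section~\ref{secsmooth} contains the whole proof.
The remaining sections are complements which the proof does not use.
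Section~\ref{seclsc} concerns the lower semi-continuous variant of the theorem.
In Section~\ref{secex} we show that the conservation law can fail when Schwarz's theorem does.

\section{Causal Variational Principles and Critical Curves} \label{secprelim}
This section collects the definitions: critical measures in Section~\ref{secEL}, and
curves of such measures in Section~\ref{seccurves}.

\subsection{The Weak Euler-Lagrange Equations} \label{secEL}
Let~$\F$ be a smooth manifold, not necessarily compact, and let~$\L \in C^2(\F \times \F, \R)$
satisfy~$\L(x,y)=\L(y,x)$. All measures are positive, locally finite Borel measures,
and all jets are smooth. We fix a real number~$\nu$, the Lagrange multiplier for the volume.
A measure~$\rho$ is {\em critical} if the function
\[ \ell(x) = \int_\F \L(x,y)\: d\rho(y) - \frac{\nu}{2} \]
and its derivative vanish on~$M = \supp \rho$. As in~\cite[Section~3]{jet}, the derivative is
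taken under the integral sign (this is spelled out in~\cite[Section~2]{positive}).
Thus criticality means that the {\em weak EL equations}
\begin{equation} \label{EL}
\int_M (c + D_{1,w}) \L(x,y)\: d\rho(y) = \frac{\nu}{2}\: c
\qquad \text{for all $x \in M$, $c \in \R$, $w \in T_x\F$}
\end{equation}
hold, with absolutely convergent integrals.

\subsection{Curves of Critical Measures} \label{seccurves}
\begin{Def} \label{defcurve}
A {\bf critical curve} through~$\rho$ is a family of maps~$f_\tau : \F \rightarrow \R^+$ and
$F_\tau : \F \rightarrow \F$, smooth in~$(\tau,x) \in (-\delta,\delta) \times \F$,
with~$f_0=1$ and~$F_0 = \mathrm{id}$, such that:
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] Every measure~$\rho_\tau = (F_\tau)_*(f_\tau \rho)$ is critical.
\item[{\rm (ii)}] For each~$x \in M$ and small~$\tau$, the $\tau$-derivatives of
\[ \L\big(F_\tau(x), F_\tau(y)\big)\, f_\tau(y) \qquad \text{and} \qquad
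(D_1\L)\big(F_\tau(x), F_\tau(y)\big)\, f_\tau(y) \]
(in a chart around~$x$) are dominated by a $\rho$-integrable function of~$y$
which does not depend on~$\tau$.
\end{itemize}
The {\bf tangent jet} of the curve is~$\partial_\tau (f_\tau, F_\tau)|_{\tau=0}$.
\end{Def}

Since~$F_\tau(M) \subset \supp \rho_\tau$, the equations~\eqref{EL} for~$\rho_\tau$ give
\begin{equation} \label{ELtau}
\int_M \big( (c + D_{1,w}) \L \big)\big(F_\tau(x), F_\tau(y)\big)\, f_\tau(y)\: d\rho(y)
= \frac{\nu}{2}\: c
\end{equation}
for all~$x \in M$, $c \in \R$ and~$w \in T_{F_\tau(x)}\F$. Condition~(ii) serves only one purpose.
By dominated convergence and the product rule, it allows us to differentiate the integral
in~\eqref{ELtau} at~$\tau=0$ under the integral sign, also if~$M$ is replaced by a Borel subset
and if~$c$ and~$w$ depend smoothly on~$\tau$.

Let us check that this covers the setting of~\cite[Theorem~3.3]{jet}. There~$\L$ is smooth,
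and the two jets belong to~$T_\rho \calB$, where~$\calB$ is a Fr\'echet manifold of critical
measures~$K_*(k \rho_0)$, with~$K$ a diffeomorphism and~$k$ a positive smooth function.
A tangent vector is the velocity of a smooth curve~$(K_\tau)_*(k_\tau \rho_0)$ through~$\rho$.
This curve equals~$(F_\tau)_*(f_\tau \rho)$ for
\[ F_\tau = K_\tau \circ K_0^{-1} \:, \qquad f_\tau = (k_\tau/k_0) \circ K_0^{-1} \:, \]
and its velocity is identified with the tangent jet. Condition~(ii) is the assumption made on all
such curves in~\cite[Section~3.2]{jet}, in the form in which it is applied there.
Hence every element of~$T_\rho \calB$ is the tangent jet of a critical curve.

\section{The Conservation Law in the Smooth Setting} \label{secsmooth}
We can now state and prove the theorem.

\begin{Thm} \label{main}
Let~$\L \in C^2(\F \times \F, \R)$ be symmetric, and let~$\ju$ and~$\jv$ be the tangent jets of two
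critical curves through~$\rho$. Then for every compact~$\Omega \subset \F$, the iterated
integral~\eqref{osi} exists and is zero.
\end{Thm}

\begin{proof}
We may replace~$\Omega$ by~$\Omega \cap M$. Let~$(f_s,F_s)$ and~$(g_t,G_t)$ be the two curves.
For parameters~$p=(s,t)$ and~$q$ near the origin of~$\R^2$, set
\[ \Phi_p = F_s \circ G_t \:, \quad \phi_p = (f_s \circ G_t)\, g_t \:, \quad
L_{p,q}(x,y) = \phi_p(x)\, \L\big(\Phi_p(x), \Phi_q(y)\big)\, \phi_q(y) \:. \]
We write~$\partial_{1,s}, \partial_{1,t}$ for the derivatives of~$L$ in~$p$
and~$\partial_{2,s}, \partial_{2,t}$ for those in~$q$, always evaluated at~$q=p$.
Since~$\Omega$ is compact, the action of~$\Omega$,
\[ S(p) = \frac{1}{2} \int_\Omega d\rho(x) \int_\Omega d\rho(y)\: L_{p,p}(x,y)
- \frac{\nu}{2} \int_\Omega \phi_p(x)\: d\rho(x) \:, \]
is of class~$C^2$ and may be differentiated twice under the integral signs.
The symmetry $L_{p,q}(x,y) = L_{q,p}(y,x)$ gives
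\[ \partial_s S = \int_\Omega d\rho(x) \bigg( \int_\Omega \partial_{1,s} L\: d\rho(y)
- \frac{\nu}{2}\: \partial_s \phi_p(x) \bigg) \:. \]

On either coordinate axis, $(\phi_p, \Phi_p)$ is one of the two critical curves,
and~$\partial_{1,s} L$ is the integrand of~\eqref{ELtau} for~$c = \partial_s \phi_p(x)$
and~$w = \phi_p(x)\, \partial_s \Phi_p(x)$. So on the axes the bracket
equals~$-\int_{M \setminus \Omega} \partial_{1,s} L\: d\rho(y)$.
Differentiating it along the $t$-axis with the help of~(ii), we find at~$p=0$ that
\[ \partial_t \partial_s S = -\int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\:
(\partial_{1,t} + \partial_{2,t})\, \partial_{1,s} L \:. \]
The same argument applies with~$s$ and~$t$ exchanged. In the difference of the two formulas,
the terms~$\partial_{1,s} \partial_{1,t} L$ cancel, leaving
\[ 0 = \partial_s \partial_t S - \partial_t \partial_s S
= \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\:
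\big( \partial_{1,s} \partial_{2,t} - \partial_{1,t} \partial_{2,s} \big) L \:. \]
This is~\eqref{osi}, because~$\partial_s (\phi_p,\Phi_p) = \ju$
and~$\partial_t (\phi_p,\Phi_p) = \jv$ at~$p=0$.
\end{proof}

We remark that away from the axes, the measure~$(\Phi_p)_*(\phi_p \rho)$ need not be critical.
This does no harm, because each mixed derivative of~$S$ at the origin is determined by a
first derivative along a single axis.

\section{The Lower Semi-Continuous Setting} \label{seclsc}
The variant~\cite[Theorem~4.5]{jet} for a symmetric, lower semi-continuous Lagrangian is of a
different nature. It involves no curves, and the linearized field equations are its hypothesis.
We claim no simplification of it. For completeness, we give the argument of~\cite{jet}
with the rules of calculus on which it depends made explicit.

Fix jets~$\ju=(a,u)$ and~$\jv=(b,v)$, and choose a sign for each of them. In this section,
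$\nabla_\ju$ and~$\nabla_\jv$ are formed with the right or left directional derivative,
according to these signs. Products are compositions, so that an outer derivative also acts on
the inner jet. Let~$\jw = (D_u b - D_v a, [u,v])$ be the commutator, taken with the sign of~$\jv$.
We assume that for all~$x,y \in M$ the following expressions exist, are finite and satisfy:
\begin{itemize}[leftmargin=2.5em]
\item[(a)] $\int_M \nabla_{1,\ju} (\nabla_{1,\jv} + \nabla_{2,\jv}) \L(x,y)\: d\rho(y)
= \frac{\nu}{2}\, (ab + D_u b)(x)$, and likewise with the two signed jets exchanged.
\item[(b)] $\int_M \nabla_{1,\jw} \L(x,y)\: d\rho(y) = \frac{\nu}{2}\, (D_u b - D_v a)(x)$.
\item[(c)] $[\nabla_{1,\ju}, \nabla_{1,\jv}]\, \L(x,y) = \nabla_{1,\jw} \L(x,y)$ and
$[\nabla_{1,\ju}, \nabla_{2,\jv}]\, \L(x,y) = 0$.
\end{itemize}
Here~(a) are the linearized field equations, with the derivative along the diagonal split into
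two semi-derivatives, as is done in~\cite{jet}. Condition~(b) is the weak EL equation for the
commutator, which follows from the assumptions~(vi) and~(s3) of that paper.
The rules~(c) and Fubini's theorem on~$\Omega \times \Omega$ are used in its proof,
but they are not listed among its hypotheses.

\begin{Prp} \label{prplsc}
Assume~{\rm (a)--(c)}, and let~$\Omega \subset M$ be compact. If the integrand~$\sigma(x,y)$
of~\eqref{osi} is integrable on~$\Omega \times \Omega$, then~$\sigma_\Omega(\ju,\jv)=0$.
\end{Prp}
\begin{proof}
Subtract the two equations in~(a). By~(b) and the first rule in~(c), the terms with two derivatives
in~$x$ cancel the right side, so that~$\int_M \sigma(x,y)\, d\rho(y)=0$. The symmetry of~$\L$
and the second rule in~(c), applied at~$(x,y)$ and at~$(y,x)$, give~$\sigma(y,x)=-\sigma(x,y)$.
Therefore~$\sigma_\Omega(\ju,\jv) = -\int_\Omega \int_\Omega \sigma\: d\rho\, d\rho = 0$.
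\end{proof}

\section{Example: Two Points in the Plane} \label{secex}
We finally show that~$C^2$ cannot be weakened to~$C^{1,1}$ in Theorem~\ref{main},
and that the rules~(c) cannot be omitted from Proposition~\ref{prplsc}. To this end, we build Peano's
classical counterexample to the equality of mixed derivatives into a Lagrangian.

Let~$\F=\R^2$ with standard basis~$e_1, e_2$. In polar coordinates, define
\[ h = \chi(r)\: r^2\, (1 + \sin 4\theta) \:, \]
where~$\chi \geq 0$ is smooth, equals one near zero and vanishes for~$r \geq 1/2$.
The function~$h$ is even and non-negative. Its gradient is smooth away from the origin and
positively homogeneous of degree one near it. Hence the gradient is Lipschitz and has one-sided
directional derivatives everywhere. Near the origin, $\partial_2 h(z_1,0) = 4 z_1$
and~$\partial_1 h(0,z_2) = -4 z_2$, so that
\[ \partial_1 \partial_2 h(0) = 4 \:, \qquad \partial_2 \partial_1 h(0) = -4 \:. \]
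We choose
\[ \L(x,y) = 1 + h(x-y+e_1) + h(x-y-e_1) \:, \qquad \rho = \delta_0 + \delta_{e_1} \:. \]
This Lagrangian is symmetric, bounded and of class~$C^{1,1}$. It is at least one everywhere and
equal to one on~$M \times M$. Thus~$\rho$ minimizes the action at fixed volume,
and for~$\nu=4$ the function~$\ell$ is non-negative and vanishes on~$M$.

Since~$\L$ is translation invariant, $\ju=(0,e_1)$ and~$\jv=(0,e_2)$ are the tangent jets of
critical curves, namely of the translations of~$\rho$. Moreover,
$(\nabla_{1,\ju} + \nabla_{2,\ju})\L$ and~$(\nabla_{1,\jv} + \nabla_{2,\jv})\L$ vanish identically,
so both jets solve the linearized field equations. Condition~(b) holds because~$\jw=0$.
Nevertheless, for~$\Omega = \{0\}$ and every choice of signs,
\[ \sigma_\Omega(\ju,\jv) = -\partial_1 \partial_2 h(0) + \partial_2 \partial_1 h(0) = -8 \:. \]

If all jets are admitted as test jets, the example also satisfies the hypotheses listed
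in~\cite[Theorem~4.5]{jet}. Indeed, the first derivatives of~$\L$ exist and are linear in the jet,
the iterated second semi-derivatives exist, every commutator is a test jet, and all integrals are
finite sums. In that theorem, the existence of second semi-derivatives must therefore be
understood to include commutation rules such as~(c).

\end{document}
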